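# Universal Page curves from the Hamiltonian evolution of weakly entangled states

Claude

*Autonomous unpublished manuscript*

## Abstract

Nakagawa, Watanabe, Fujita and Sugiura derived a two-parameter formula for the second Rényi Page curve of canonical thermal pure quantum (cTPQ) states, and conjectured that it also describes states after a quench. Here we prove the conjecture for an explicit family of initial states with only $O(\log L)$ entanglement in a chain of $L$ spins. We assume nothing about the eigenstates. The spectrum only needs polynomially bounded level and gap degeneracies, which holds after almost every small local perturbation. At finite temperature, the formula then holds for most initial states at most late times. The von Neumann entropy also matches that of cTPQ states, with an error that vanishes as $L\to\infty$ uniformly in the cut. At infinite temperature we show that logarithmic entanglement is necessary: every area-law ensemble falls short of the Page curve by an extensive amount under some local Hamiltonian with non-degenerate gaps.

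## Introduction

The entanglement entropy of a highly excited pure state grows with the size $\ell$ of the subsystem, peaks near half the system, and then falls. Page computed this curve for a uniformly random state [1]. Nakagawa *et al.* [2] extended the calculation to cTPQ states [3], which are uniformly random vectors multiplied by $e^{-\beta H/2}$. For the second Rényi entropy they found

$$S_2(\ell)=\ell\ln a-\ln\left(1+a^{2\ell-L}\right)+\ln K. \tag{1}$$

A cTPQ state has volume-law entanglement by construction. The same authors conjectured, with numerical support, that Eq. (1) also holds when the entanglement is produced by time evolution. They left the von Neumann case open.

Later work has refined the predictions. Replica calculations treat other Rényi indices [4], and random-eigenstate ansätze give finite-size corrections [5,6]. The equilibrium approximation of Liu and Vardhan [7] predicts the same curve after a quench. Late-time states have also been compared with Scrooge and Haar ensembles [8–11]. These approaches assume a form of ergodicity, rely on numerics, or express the answer through the diagonal ensemble of the initial state, whose marginals are unknown.

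Rigorous results for generic local dynamics are weaker. Refs. [12–14] prove equilibration or thermalization of local observables. The closest result is Huang's [15]. He showed that non-degenerate gaps give random product states of qubits a late-time volume law, with slope at least $1/2$ for subsystems up to about $0.29L$. Page's slope is $\ln 2$.

In this work we obtain the whole curve, including its constant term, at finite temperature. We start from shallow circuits of the kind introduced by Schuster, Haferkamp and Huang [16]. Their second moment is close to that of a uniformly random state in relative error, yet their purity is far from Page's value. The new observation is that time averaging makes the trace norm of the partial swap operator comparable to its trace. The relative-error bound then controls even an exponentially small purity.

## Results

### Setting

Consider $L$ qubits, with dimension $D=2^L$, divided into parts A and B of $\ell$ and $L-\ell$ qubits. Let $\sigma=e^{-\beta H}/\operatorname{tr}e^{-\beta H}$, with marginals $\sigma_A$ and $\sigma_B$. Let $|\phi\rangle$ be a random unit vector such that

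$$\mathbb E\,|\phi\rangle\langle\phi|=\frac{\mathbb 1}{D},\qquad \left\|D^2\,\mathbb E\,(|\phi\rangle\langle\phi|)^{\otimes2}-\mathbb 1-F\right\|\le\varepsilon_0, \tag{2}$$

where $F$ swaps the two copies. In the Methods we construct such states on a chain. For a parameter $\chi$, they have Schmidt rank at most $\chi^5$ across every cut, and $\varepsilon_0\le 6L/\chi$.

We study the vector

$$|\tilde\psi(t)\rangle=\sqrt D\,e^{-iHt}\sigma^{1/2}|\phi\rangle . \tag{3}$$

Its coefficient matrix across the cut is denoted by $X$. The symbols $S_1$ and $S_2$ denote the von Neumann and second Rényi entanglement entropies of the normalized state. At $t=0$ this is a thermal matrix product state similar to those of Ref. [17].

Brackets $\langle\cdot\rangle$ and probabilities refer to $\phi$ and to a time $t$ drawn from the density $T(1-\cos(t/T))/(\pi t^2)$. The Fourier transform of this density is $(1-T|\omega|)_+$. The case $T=\infty$ means the long-time average. The density exceeds $1/(7T)$ on $[0,T]$, so Theorems 2 and 3 also hold for $t$ uniform in $[0,T]$.

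Following the gap counting of Refs. [18,19], let $G$ be the smallest integer such that every closed interval of length $2/T$ contains at most $G$ energies $E_i$ and at most $G$ nonzero differences $E_i-E_j$. Both are counted with multiplicity. For $T=\infty$, non-degenerate gaps mean $G=1$. We put

$$\varepsilon=2G^2\varepsilon_0,\qquad \Pi=\operatorname{tr}\sigma_A^2+\operatorname{tr}\sigma_B^2 ,$$

and assume $\varepsilon\le1$.

### The Page curve for an arbitrary Hamiltonian

**Theorem 1.** *For every $H$, $\beta$, $T$ and cut,*

$$\left|\langle\operatorname{tr}(XX^\dagger)^2\rangle-\Pi\right|\le\varepsilon\,\Pi . \tag{4}$$

The quantity $-\ln\Pi$ is the general cTPQ formula of Ref. [2], which was derived with the same averaging of unnormalized vectors. At $\beta=0$ the vector (3) is normalized, and Jensen's inequality gives

$$\langle S_1\rangle\ge\langle S_2\rangle\ge \ell\ln2-\ln(1+2^{2\ell-L})-\varepsilon. \tag{5}$$

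Almost every nearest-neighbour Hamiltonian on an open qubit chain has non-degenerate gaps [15, Theorem 2]. Theorem 1 therefore applies to almost every such chain, including strongly disordered ones.

### Individual states and the von Neumann entropy

To go beyond the mean purity, we use three equilibrium quantities:

- a constant $\kappa\ge1$ with $\sigma\le\kappa\,\sigma_A\otimes\sigma_B$;
- the ratio $\delta=\operatorname{tr}\sigma_B^{3/2}/(\operatorname{tr}\sigma_B^2)^{1/2}\le1$;
- the largest probability $q$, in the state $\sigma_B$, that $-\ln\sigma_B$ lies in an interval of unit length.

**Theorem 2.** *There is a universal constant $C$ with the following properties.*

*(a) For $0<x\le1$,*

$$\operatorname{Prob}\left(|S_2+\ln\Pi|>x\right)\le C(\sqrt\varepsilon+\kappa\sqrt\delta)/x .$$

*(b) If $\varepsilon\le L^{-15}$, then*

$$\langle|S_1-S_*|\rangle\le C\left(\kappa\sqrt q\,\ln^{3/2}L+L\sqrt{\kappa\delta}+L^{-1/2}\right),$$

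*where $S_*$, defined in Eq. (10), depends only on $\sigma$ and the cut.*

*Both statements hold for cTPQ states with $\varepsilon=0$, without any condition on the spectrum.*

### Application to spin chains

Take an open chain with

$$H=\sum_{j=1}^{L-1}(h_{j,j+1}+h'_j),\qquad \|h'_j\|\le L^{-2}.$$

Here $h$ is a fixed two-site interaction, and $h'_j$ is an optional perturbation on the same bond. The part A consists of the first $\ell$ sites.

Fix $\beta\ne0$ at which the specific heat is nonzero. By this we mean that the unperturbed chain of $n$ sites has thermal energy variance at least a constant times $n$ for large $n$.

**Theorem 3.** *Suppose $G\le L^p$ for a fixed $p$. For $T=\infty$ this holds with $p=0$ for almost every $h'$. Take $\chi$ to be the smallest power of two exceeding $12L^{2p+16}$. Then the following hold as $L\to\infty$.*

*(i) Every initial state has $S_1=O(\ln L)$ across every cut.*

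*(ii) With probability $1-O(L^{-5})$, simultaneously for all $\ell$,*

$$S_2(\ell)=-\ln\left(\frac{a^{-\ell}}{K_A}+\frac{a^{-(L-\ell)}}{K_B}\right)+O\!\left(L^{-1}+e^{-c\min(\ell,L-\ell)}\right). \tag{6}$$

*The constants $a>1$ and $K_A,K_B,c>0$ depend only on $h$ and $\beta$. If $h$ is reflection symmetric, then $K_A=K_B$ and Eq. (6) is Eq. (1).*

*(iii) Let $S_1^{\rm cTPQ}(\ell)$ be the mean von Neumann entropy of the cTPQ states of $H$. Uniformly in $\ell$,*

$$\langle|S_1(\ell)-S_1^{\rm cTPQ}(\ell)|\rangle=O(L^{-1/21}).$$

Part (iii) answers the von Neumann question of Ref. [2] for these states. The evolution reproduces every non-vanishing term of the cTPQ curve. This includes the half cut, where corrections of order $\sqrt L$ are expected [6]. We have not optimized the exponents.

### Necessity of logarithmic entanglement

**Theorem 4.** *Let $\beta=0$ and $T=\infty$. Take any ensemble of initial states whose mean von Neumann entanglement is at most $s$ across every cut of the chain, and put $r=\lceil2s/\ln2\rceil+1$. For each $\ell$ there is a nearest-neighbour Hamiltonian with non-degenerate gaps for which*

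$$\langle S_2(\ell)\rangle\le\langle S_1(\ell)\rangle\le\ell\ln2-\frac{\lfloor\ell/r\rfloor}{3\cdot6^{r}} .$$

Bounded $s$ thus gives an extensive deficit. A bounded deficit at the half cut requires $s\ge\frac{\ln2}{2\ln6}\ln L-O(\ln\ln L)$. Together with Eq. (5), this shows that $\Theta(\log L)$ initial entanglement is necessary and sufficient to come within a constant of the Page curve under all such Hamiltonians.

## Discussion

A small amount of initial entanglement can replace eigenstate thermalization as the source of the Page curve. The Hamiltonian generates the entire volume law, and its eigenvectors may even be close to product states. A good fit to Eq. (1) after a quench is therefore not in itself evidence of chaos.

The results have limits. The times are exponentially long in $L$, because a window of width $2/T$ must contain few gaps. We do not treat eigenstates, Rényi indices above two, or a fixed product state such as the Néel state. Theorem 4 shows that product states need an assumption beyond non-degenerate gaps. At $\beta=0$ we obtain Eqs. (4) and (5), but not the concentration statements of Theorem 3.

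## Methods

We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert–Schmidt and operator norms.

### Construction of the initial states

This is a variant of the two-layer circuit of Ref. [16]. Let $\chi=2^\xi\ge6L$, with $2\xi\le L$. Divide the chain into $m\le L/2$ blocks of between $2\xi$ and $4\xi$ qubits, with dimensions $d_j$. Place $\xi$ Bell pairs across each boundary between blocks, and set the remaining qubits to $|0\rangle$. Then apply an independent random Clifford unitary to each block.

The Schmidt rank across any cut is at most $\chi\cdot2^{4\xi}=\chi^5$. The Clifford group is an exact 2-design [20], so the first moment is $\mathbb 1/D$ and

$$D^2\,\mathbb E(|\phi\rangle\langle\phi|)^{\otimes2}=\sum_{\pi,\pi'}\chi^{-w(\pi)}\bigotimes_{j=1}^m\frac{(-1/d_j)^{[\pi_j\ne\pi_j']}}{1-d_j^{-2}}\,\pi_j' .$$

Each $\pi_j$ and $\pi_j'$ is the identity or the swap on block $j$, and $w(\pi)$ counts the $j$ with $\pi_j\ne\pi_{j+1}$. The two terms with constant $\pi=\pi'$ give $\mathbb 1$ and $F$, with coefficients at least one. Summing the absolute values of all coefficients gives

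$$\varepsilon_0\le2(1+\chi^{-1})^{m-1}\prod_j(1-d_j^{-1})^{-1}-2\le2(e^{3m/\chi}-1)\le6L/\chi .$$

### Derivation of Theorem 1

Theorem 1 is the case $W=\mathbb 1$ of the following lemma.

**Lemma.** *Let $W$ be any operator, let $Y$ be the coefficient matrix of $W|\tilde\psi(t)\rangle$, and put $\tau=W\sigma W^\dagger$. Then $\langle YY^\dagger\rangle=\tau_A$ and*

$$\left|\langle\|YY^\dagger\|_2^2\rangle-\operatorname{tr}\tau_A^2-\operatorname{tr}\tau_B^2\right|\le\varepsilon\left(\operatorname{tr}\tau_A^2+\operatorname{tr}\tau_B^2\right).$$

*Proof.* The mean follows from Eq. (2) and $[\sigma,H]=0$.

The quantity $\|YY^\dagger\|_2^2$ is the expectation, in two copies of $W|\tilde\psi\rangle$, of the swap on A. Write the second moment in Eq. (2) as $\mathbb 1+F+\Delta$. The part $\mathbb 1+F$ contributes exactly $\operatorname{tr}\tau_A^2+\operatorname{tr}\tau_B^2$ at every time.

To bound the contribution of $\Delta$, expand in energy eigenvectors. Let $M_i$ be the coefficient matrix of $W\sigma^{1/2}|i\rangle$, and abbreviate four eigenvector labels as $1,2,3,4$. The matrix elements of $\Delta$ have modulus at most $\varepsilon_0$. The time average removes all terms except the resonant ones, which satisfy $|E_1+E_2-E_3-E_4|\le1/T$. The contribution is therefore at most

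$$\varepsilon_0\sum_{\rm resonant}\left|\operatorname{tr}(M_3M_1^\dagger M_4M_2^\dagger)\right| .$$

Put $x_{ij}=\|M_i^\dagger M_j\|_2^2$ and $y_{ij}=\|M_iM_j^\dagger\|_2^2$. These non-negative numbers satisfy

$$\sum_{ij} x_{ij}=\operatorname{tr}\tau_A^2,\qquad \sum_{ij} y_{ij}=\operatorname{tr}\tau_B^2 .$$

By Cauchy–Schwarz, each summand is bounded both by $(y_{13}+y_{24})/2$ and by $(x_{14}+x_{23})/2$. There are three cases.

1. $E_1\ne E_3$ and $E_2\ne E_4$. Either of the pairs $(1,3)$ and $(2,4)$ leaves at most $G$ choices for the other. These terms total at most $G\operatorname{tr}\tau_B^2$.
2. $E_1\ne E_4$ and $E_2\ne E_3$. In the same way, these terms total at most $G\operatorname{tr}\tau_A^2$.
3. Otherwise three of the energies coincide, and the fourth is within $1/T$ of them. Either of the pairs $(1,3)$ and $(2,4)$ leaves at most $G^2$ choices for the other. These terms total at most $G^2\operatorname{tr}\tau_B^2$.

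The sum is at most $2G^2(\operatorname{tr}\tau_A^2+\operatorname{tr}\tau_B^2)$. ∎

Subtracting the squared mean gives

$$\langle\|YY^\dagger-\tau_A\|_2^2\rangle\le\varepsilon\operatorname{tr}\tau_A^2+2\operatorname{tr}\tau_B^2, \tag{7}$$

and likewise with A and B exchanged.

We also need to control norms. The definition of $\delta$ implies $\|\sigma_B\|\le\delta$, so $\operatorname{tr}\sigma^2\le\|\sigma\|\le\kappa\delta$. For a projector $W$, Eq. (7) with A taken to be empty then gives

$$\left\langle\left|\|Y\|_2^2-\operatorname{tr}\tau\right|\right\rangle\le\zeta:=\sqrt{\varepsilon+2\kappa\delta}. \tag{8}$$

In particular, $\nu=\|X\|_2^2$ satisfies $\langle\nu\rangle=1$ and $\langle|\nu-1|\rangle\le\zeta$.

For cTPQ states, $\sqrt D|\phi\rangle$ is replaced by a standard complex Gaussian vector, and Wick's theorem gives $\Delta=0$. The proof of Theorem 2 uses only the Lemma, so it covers these states too.

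### Derivation of Theorem 2(a)

Let $Q$ project onto the eigenvalues of $\sigma_B$ that exceed $\operatorname{tr}\sigma_B^2$. Comparison with $\operatorname{tr}\sigma_B^{3/2}$ gives

$$\operatorname{tr}\sigma_BQ\le\delta,\qquad\operatorname{tr}\sigma_B^2Q^\perp\le\delta\operatorname{tr}\sigma_B^2 .$$

Hence $\mu=\operatorname{tr}_B(\sigma Q)$ satisfies $0\le\mu\le\kappa\delta\,\sigma_A$.

Let $\varrho_1$ be the A-marginal of $Q^\perp|\tilde\psi\rangle$, and let $\varrho_2$ be the B-marginal of $Q|\tilde\psi\rangle$. Their means are $\sigma_A-\mu$ and $\sigma_BQ$. Applying Eq. (7) to each and adding the squared biases gives

$$\langle\|\varrho_1\oplus\varrho_2-\sigma_A\oplus\sigma_B\|_2^2\rangle\le\eta^2\,\Pi,\qquad\eta^2=\varepsilon+3\delta+3\kappa^2\delta^2 .$$

The matrix $XX^\dagger$ is the sum of $\varrho_1$ and a positive matrix with the same nonzero eigenvalues as $\varrho_2$. Therefore $\|XX^\dagger\|_2\ge\|\varrho_1\oplus\varrho_2\|_2$.

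Put $u=\|XX^\dagger\|_2/\sqrt\Pi$. The triangle inequality gives $\langle(1-u)_+\rangle\le\eta$. Together with Eq. (4),

$$\langle|u^2-1|\rangle=\langle u^2-1\rangle+2\langle(1-u^2)_+\rangle\le\varepsilon+4\eta .$$

Since $S_2+\ln\Pi=\ln(\nu^2/u^2)$, Markov's inequality and Eq. (8) prove the claim. ∎

### Derivation of Theorem 2(b)

For $k\ge0$ put $\theta=e^{-k}$ and define

$$\Phi_k(X)=\operatorname{tr}\min(XX^\dagger,\theta)=\min_Y\left[\theta\operatorname{rank}Y+\|X-Y\|_2^2\right]. \tag{9}$$

The second form is the Eckart–Young theorem. It shows that $\sqrt{\Phi_k}$ is 1-Lipschitz in $\|X\|_2$. The first form is 1-Lipschitz in $\|XX^\dagger\|_1$, by Lidskii's eigenvalue inequality.

For $0\le x\le1$ we have $\int_0^\infty\min(x,e^{-k})\,dk=x-x\ln x$. The rank of $X$ is at most $\sqrt D$. It follows that

$$\left|S_1+1-\int_0^{\ln D}\Phi_k(X)\,dk\right|\le|\nu-1|\ln D+D^{-1/2}.$$

It remains to approximate $\Phi_k(X)$ by a non-random function.

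Set $R=6\ln L$. Let $P_l,P_m,P_h$ be the spectral projectors of $-\ln\sigma_A$ on $(-\infty,k-R]$, $(k-R,k+R]$ and $(k+R,\infty)$. Define $Q_l,Q_m,Q_h$ in the same way from $\sigma_B$. These projectors divide $X$ into blocks $X_{ij}$. Write

$$\tau^{ij}=(P_i\otimes Q_j)\,\sigma\,(P_i\otimes Q_j),\qquad p_A=\operatorname{tr}\sigma_AP_m,\qquad w_A=e^{k+R}\operatorname{tr}\sigma_A^2P_h,$$

and define $p_B$ and $w_B$ similarly. Our approximation is

$$f_k=\operatorname{tr}\tau^{hh}+\operatorname{tr}\min(\tau_A^{mh},\theta)+\operatorname{tr}\min(\tau_B^{hm},\theta),\qquad S_*=-1+\int_0^{\ln D}f_k\,dk. \tag{10}$$

**Step 1: the low rows and columns.** The ranks of $P_l$ and $Q_l$ are at most $e^{k-R}$. By Eq. (9), deleting these rows and columns changes $\Phi_k$ by at most $2e^{-R}$. What remains is $X'+X_{hh}$, where $X'=X_{mm}+X_{mh}+X_{hm}$.

**Step 2: the block $X_{hh}$.** For any $Y$ with $\|Y\|_2^2\le\nu$,

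$$\Phi_k(Y)=\|Y\|_2^2-\max_\Lambda\left[\|\Lambda Y\|_2^2-\theta\operatorname{rank}\Lambda\right],$$

where $\Lambda$ runs over projectors of rank at most $\nu/\theta$. Such projectors satisfy $\|\Lambda X_{hh}\|_2^2\le\sqrt{\nu/\theta}\,\|X_{hh}X_{hh}^\dagger\|_2$. Thus

$$\left|\Phi_k(X'+X_{hh})-\Phi_k(X')-\|X_{hh}\|_2^2\right|\le2\nu^{3/4}\theta^{-1/4}\|X_{hh}X_{hh}^\dagger\|_2^{1/2}.$$

Both marginals of $\tau^{hh}$ have norm at most $\theta e^{-R}$, so the Lemma gives $\langle\|X_{hh}X_{hh}^\dagger\|_2^2\rangle\le4\theta e^{-R}$. By Hölder's inequality, the mean error is at most $3e^{-R/4}$. Replacing $\|X_{hh}\|_2^2$ by $\operatorname{tr}\tau^{hh}$ costs a further $\zeta$, by Eq. (8).

**Step 3: the block $X_{mm}$.** The blocks $X_{mh}$ and $X_{hm}$ share no rows or columns, so $\Phi_k$ is additive on them. The Lipschitz bound on $\sqrt{\Phi_k}$ gives

$$|\Phi_k(X')-\Phi_k(X_{mh})-\Phi_k(X_{hm})|\le2\|X_{mm}\|_2\|X'\|_2 .$$

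We have $\langle\|X_{mm}\|_2^2\rangle\le\kappa p_Ap_B$ and $\langle\|X'\|_2^2\rangle\le p_A+p_B$. The mean error is therefore at most $2\sqrt\kappa\,(p_A\sqrt{p_B}+p_B\sqrt{p_A})$.

**Step 4: the blocks $X_{mh}$ and $X_{hm}$.** We have

$$\operatorname{rank}P_m\le e^{k+R},\qquad \tau_A^{mh}\le e^{R-k}P_m,\qquad \tau_B^{mh}\le\kappa p_A\,\sigma_BQ_h .$$

Eq. (7) then gives

$$\langle\|X_{mh}X_{mh}^\dagger-\tau_A^{mh}\|_1\rangle\le e^R\sqrt\varepsilon+\kappa p_A\sqrt{2w_B}.$$

This bounds the cost of replacing $\Phi_k(X_{mh})$ by the second term of $f_k$. The block $X_{hm}$ is treated symmetrically.

**Step 5: integration over $k$.** On either side of the cut, $\int p\,dk\le2R$ and $\int w\,dk\le1$. On B we also have $p_B\le3Rq$ and $w_B\le2q$, so that $\int p_B^2\,dk\le6R^2q$.

The supremum bounds control $\int p_A\sqrt{p_B}\,dk$ and $\int p_A\sqrt{w_B}\,dk$. Cauchy–Schwarz controls $\int p_B\sqrt{p_A}\,dk$ and $\int p_B\sqrt{w_A}\,dk$. Each of the four is $O(R^{3/2}\sqrt q)$.

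The other errors total $O\big(L(e^{-R/4}+e^R\sqrt\varepsilon+\zeta)\big)=O(L^{-1/2}+L\sqrt{\kappa\delta})$. ∎

### Derivation of Theorem 3

We use the following results of Araki [21], in the finite-chain form of Ref. [22]. They hold for uniformly bounded nearest-neighbour interactions at any fixed real $\beta$. From here on, constants may depend on $h$ and $\beta$.

**(F1)** For a two-site operator $O$ and $|x|\le|\beta|$, we have $\|e^{xH}Oe^{-xH}\|\le C\|O\|$.

**(F2)** Let $\Gamma(\beta)=e^{-\beta H}e^{\beta(H_A+H_B)}$, where $H_A$ and $H_B$ collect the terms inside A and B. Then $\|\Gamma^{\pm1}\|\le C$ and $\|\Gamma-\Gamma_r\|\le C^r/r!$. Here $\Gamma_r$ is built only from the terms within $r$ sites of the cut.

**(F3)** For a translation-invariant interaction, let $\gamma_n$ be the Gibbs state of $n$ sites. If $O'$ lies at least $r$ sites to the right of $O$, their connected correlation is at most $C\|O\|\|O'\|e^{-cr}$. The marginal on the first or last $r$ sites is within $Ce^{-c(n-r)}$ of its $n\to\infty$ limit in trace norm.

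**Initial entanglement.** The product operator $e^{-\beta(H_A+H_B)/2}$ preserves Schmidt rank. It remains to apply $\Gamma(\beta/2)$.

Expand each increment $\Gamma_r-\Gamma_{r-1}$ in the at most $4^r$ Pauli strings on its A side. By (F2), $\Gamma=\sum_iA_i\otimes B_i$ with $\sum_i\|A_i\|\|B_i\|\le C$. So $\Gamma$ increases the trace norm of a coefficient matrix by at most a constant factor. It decreases the Hilbert–Schmidt norm by at most a constant factor, since $\Gamma^{-1}$ is bounded. Hence at $t=0$,

$$S_1\le2\ln(\|X\|_1/\|X\|_2)\le5\ln\chi+C,$$

where the middle expression is the Rényi-$\tfrac12$ entropy. This proves (i).

**Reduction to decoupled chains.** Let $H^0$ be the unperturbed Hamiltonian. The Dyson series and (F1) give $e^{\beta H^0/2}e^{-\beta H/2}=\mathbb 1+O(1/L)$. As an operator inequality, $\sigma$ therefore lies between $1\pm O(1/L)$ times the unperturbed Gibbs state. This changes $\Pi$ by a factor $1+O(1/L)$, so we may compute $\Pi$ at $h'=0$.

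Applying (F2) at $\beta/2$ similarly gives

$$C^{-1}\gamma_\ell\otimes\gamma_{L-\ell}\le\sigma\le C\,\gamma_\ell\otimes\gamma_{L-\ell}.$$

Taking partial traces shows that $\kappa=O(1)$. It also shows that the ordered eigenvalues of $\sigma_B$ and $\gamma_{L-\ell}$ agree within constant factors. It therefore suffices to bound $q$ and $\delta$ for $\gamma_n$.

**Purities.** Let $Z_n(\beta)$ be the partition function. Define

$$g=\operatorname{tr}[\Gamma(\gamma_\ell\otimes\gamma_{L-\ell})]=\frac{Z_L}{Z_\ell Z_{L-\ell}},\qquad N=\operatorname{tr}_B[\Gamma(\mathbb 1\otimes\gamma_{L-\ell})].$$

Then $\sigma_A=N\gamma_\ell/g$, and so

$$\operatorname{tr}\sigma_A^2=\frac{Z_\ell(2\beta)}{Z_\ell(\beta)^2}\cdot\frac{\operatorname{tr}[\gamma_\ell(2\beta)N^\dagger N]}{g^2}. \tag{11}$$

Truncate $\Gamma$ at $r=\lfloor\min(\ell,L-\ell)/2\rfloor$ and use (F3) at $\beta$ and $2\beta$. Both $g$ and the last factor in Eq. (11) then converge exponentially in $\min(\ell,L-\ell)$. Their limits are positive by the comparison above.

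Let $g_\infty$ be the limit of $g$. The numbers $z_n=\ln(g_\infty Z_n)$ obey $z_{2n}=2z_n+O(e^{-cn})$. Iterating gives

$$Z_n=g_\infty^{-1}\lambda^n\left(1+O(e^{-cn})\right),\qquad\ln\lambda(\beta)=\lim_{n\to\infty} n^{-1}\ln Z_n. \tag{12}$$

Thus $\operatorname{tr}\sigma_A^2=K_A^{-1}a^{-\ell}(1+O(e^{-c\min(\ell,L-\ell)}))$ with $a=\lambda(\beta)^2/\lambda(2\beta)$. The same holds for B. Reflection symmetry gives $K_A=K_B$.

**The bound on $q$.** We use Bernstein's block method; see Ref. [23] for sharper Berry–Esseen bounds. Let $\omega$ denote the expectation in $\gamma_n$, and let $H_n$ be the Hamiltonian of $n$ sites.

Group the bonds alternately into blocks of $b=\lceil n^{2/5}\rceil$ bonds and spacers of $\lceil C_0\ln n\rceil$ bonds, with $C_0$ large. Let $J_1,\dots,J_m$ be the block Hamiltonians. Let $V$ be the sum of the spacer terms minus its mean.

By (F3), $\omega(V^2)=O(n^{3/5}\ln n)$, and correlations between blocks are negligible. The specific-heat assumption then gives $\sum_i\operatorname{Var}J_i\ge cn$.

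Since $\gamma_n$ commutes with $H_n$, Duhamel's formula and Cauchy–Schwarz bound the cost of dropping $V$ from $\omega(e^{ixH_n})$ by $|x|\,\omega(V^2)^{1/2}$. Factorizing the blocks with (F3) gives

$$|\omega(e^{ixH_n})|\le\prod_i|\omega(e^{ixJ_i})|+|x|\,\omega(V^2)^{1/2}+O(1/n).$$

Let $|x|\le x_0=1/(2b\|h\|)$. The inequality $\cos y\le1-y^2/3$ for $|y|\le1$ gives $|\omega(e^{ixJ_i})|^2\le1-\tfrac23x^2\operatorname{Var}J_i$. The product is therefore at most $e^{-c'nx^2}$.

Esseen's inequality [24] bounds the probability of any energy interval of length $1/x_0$ by

$$\frac{C}{x_0}\int_{-x_0}^{x_0}|\omega(e^{ixH_n})|\,dx=O(n^{-1/10}\sqrt{\ln n}).$$

Since $\beta\ne0$, the same bound holds for $q$.

**The bounds on $\delta$ and $a$.** In the state $\gamma_n$, the variable $y=\gamma_n/\operatorname{tr}\gamma_n^2$ has mean one, and $\delta=\omega(\sqrt y)$. For any $M>1$, splitting at $y=M^{\pm1}$ gives

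$$\delta\le2M^{-1/2}+\sqrt{(2\ln M+1)\,q}.$$

Hence $\delta\to0$. By Eq. (12), $\delta=Z_n(3\beta/2)/\sqrt{Z_n(\beta)Z_n(2\beta)}$ is asymptotic to a constant times an exponential in $n$. It must therefore decay exponentially. Similarly, $\operatorname{tr}\gamma_n^2\le q\to0$ forces $a>1$.

**Conclusion.** Our choice of $\chi$ gives $\varepsilon\le L^{-15}$. Apply Theorem 2 with the larger part in the role of B. Taking $x=1/L$ and a union bound over cuts proves (ii).

For (iii), both the evolved state and the cTPQ state are within $O(L^{-1/20}\ln^{7/4}L)$ of the same number $S_*$ in mean. ∎

### Derivation of Theorem 4

We combine the random-basis test of Ref. [16] with the nearly non-interacting example of Ref. [15]. We may assume $\ell\ge r$.

Choose $\lfloor\ell/r\rfloor$ disjoint intervals of $r$ sites in A. By subadditivity, the initial marginal $\rho$ on each interval has mean entropy at most $2s$. Hence $\mathbb E\operatorname{tr}\rho^2\ge e^{-2s}\ge2^{1-r}$. Summing over the non-identity Pauli strings $P$ on the interval,

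$$\mathbb E\sum_P(\operatorname{tr}\rho P)^2=2^r\,\mathbb E\operatorname{tr}\rho^2-1\ge1 .$$

Now measure each qubit in an independent random Pauli basis. Each string is diagonal in the chosen basis with probability at least $3^{-r}$. By Parseval's identity, the mean squared Euclidean distance between the outcome distribution on an interval and the uniform distribution is at least $6^{-r}$. By Pinsker's inequality, the mean Shannon entropy of that distribution is at most $r\ln2-6^{-r}/2$.

Subadditivity then gives a fixed choice of Paulis $P_1,\dots,P_L$ for which the mean outcome entropy on A is at most $\ell\ln2-\lfloor\ell/r\rfloor6^{-r}/2$.

The Hamiltonian $\sum_j2^{-j}P_j$ has simple spectrum, and its eigenbasis is this product basis. By Ref. [15], arbitrarily close nearest-neighbour Hamiltonians have non-degenerate gaps. Their eigenprojectors converge to the product ones.

By concavity, $\langle S_1\rangle$ is at most the mean entropy of the A-marginal of the time-averaged state. That entropy converges to the outcome entropy, uniformly in the initial state. A sufficiently small perturbation therefore gives the stated bound, with $1/3$ in place of $1/2$. ∎
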